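\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rel}{\mathcal{R}el\mathcal{C}at}
\newcommand{\simp}{\Delta^{\circ}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\hocolim}{\mathtt{hocolim}}
\newcommand{\colim}{\mathtt{colim}}
\newcommand{\spn}{\mathtt{sp}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sys}{\mathrm{Sys}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Cofinality of realizable homotopy colimits}
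\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'iguez Gonz\'alez characterized the relative categories with exact coproducts that have realizable homotopy colimits satisfying cofinality, and asked whether cofinality is a formal property. We prove that it is automatic when coproducts are exact, and that homotopy pushouts alone then produce all homotopy colimits and pointwise homotopy left Kan extensions. More generally, given homotopy coproducts, exactness of the coproducts of size $<\kappa$ yields these conclusions for all diagram shapes whose hom-sets have size $<\kappa$. The bound is optimal for every $\kappa$. In particular the general question has a negative answer, even for simplicial descent structures on complete and cocomplete abelian categories.
\end{abstract}

\maketitle

\renewcommand{\contentsname}{Table of Contents.}
\tableofcontents

\section*{Introduction.}

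A \textit{realizable homotopy colimit} on a relative category $(\C,\W)$ is a left adjoint of the constant diagram functor $\C\to\C^I$ in the 2-category $\Rel$, whose 2-morphisms are zigzags of natural transformations. The notion is due to Rodr\'iguez Gonz\'alez \cite{R}. Her characterization theorem \cite[Theorem 4.1]{R} says that a relative category with exact coproducts has a simplicial descent structure precisely when it has realizable homotopy colimits \textit{and} these are invariant under homotopy right cofinal functors. At the end of \cite[\S 2]{R} she asks whether this invariance already follows from adjointness.

In this paper we determine the role of the two hypotheses, cofinality and exactness of coproducts. In the setting of the original theorem the first can be deleted, and a single finite diagram shape is enough.\\[0.2cm]
\textbf{Corollary \ref{exactcase}.}
\textit{For a relative category $(\C,\W)$ closed by coproducts, the existence of any one of the following implies the existence of all of them:
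\begin{itemize}
\item[\textbf{i.}] realizable homotopy pushouts;
\item[\textbf{ii.}] a realizable homotopy colimit of shape $\simp$;
\item[\textbf{iii.}] a simplicial descent structure;
\item[\textbf{iv.}] realizable homotopy colimits of all small shapes;
\item[\textbf{v.}] realizable homotopy colimits of all small shapes, satisfying cofinality;
\item[\textbf{vi.}] pointwise realizable homotopy left Kan extensions.
\end{itemize}}

This is a case of Theorem \ref{main}, which applies to any relative category with an initial object. There exactness of coproducts is replaced by a homotopy invariant condition, the existence of \textit{free diagrams}. We prove that free diagrams, homotopy coproducts and homotopy pushouts are together necessary and sufficient for \textbf{vi}, and that they imply cofinality.

The theorem also has a quantitative form. Suppose that realizable homotopy coproducts and pushouts exist, and that the coproducts of fewer than $\kappa$ objects exist and are exact. Then \textbf{iv}, \textbf{v} and \textbf{vi} hold for all small categories whose hom-sets have cardinality $<\kappa$, with any number of objects. Thus an initial object suffices for cofinality over posets. Exact finite coproducts, which every simplicial descent category has, suffice over categories with finite hom-sets.

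The bound cannot be improved, and so the question of \cite{R} has a negative answer in general.\\[0.2cm]
\textbf{Theorem \ref{sharp} (first part).}
\textit{For every infinite regular cardinal $\kappa$ there is a simplicial descent category $(\C,\W)$, closed by coproducts of size $<\kappa$ and with $\C$ complete, cocomplete and abelian, that has realizable homotopy colimits of all small shapes but does not satisfy cofinality. The failure occurs for a functor from a poset to the category of $\kappa$ parallel arrows.}\\[0.2cm]
The other parts of Theorem \ref{sharp} show that the existence of homotopy colimits, and that of pointwise Kan extensions, can each fail at the same cardinal. They also treat the case $\kappa=2$.

The earlier results closest to ours start from more structure. For model categories and cofibration categories, homotopy Kan extensions are constructed in \cite{CS,C1,RB}, and strict diagrams are compared with diagrams in the associated $\infty$-category in \cite[\S 7.9]{C2} and \cite{Le}. H\"ormann \cite[Appendix A]{Ho} works with a calculus of homotopy colimits whose functoriality in the shape is part of the data. We follow the familiar strategy of passing to the $\infty$-categorical localization, but we have neither cofibrations nor functoriality in the shape. Section \ref{secpush} supplies what is needed from the adjunction for pushouts. Section \ref{secmain} proves the characterization and Section \ref{secsharp} gives the counterexamples. These exploit the fact that ind-completion does not commute with diagram categories, a phenomenon analyzed by Henry \cite{He}.

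\section{Preliminaries.}

\subsection{Relative categories and relative adjunctions.}\mbox{}\\[0.2cm]
\indent We fix two universes $\mathbb{U}\in\mathbb{V}$. Small sets are the elements of $\mathbb U$, and relative categories belong to $\mathbb V$. We keep the conventions of \cite{R}. The class $\W$ of a relative category is saturated, a \textit{relative functor} preserves weak equivalences, and $\Ho\,\C=\C[\W^{-1}]$. An ordinary category is regarded as relative by means of its isomorphisms.

Write $\C_\A$ for the category of relative functors $\A\to\C$, with pointwise weak equivalences, and put $[\A,\C]=\Ho(\C_\A)$. These are the hom-categories of $\Rel$, and their morphisms are drawn as $\dashrightarrow$. An adjunction in $\Rel$ is called a \textit{relative adjunction}. An ordinary adjunction between relative functors is an example, and the 2-functor $\C\mapsto\C_\A$ preserves relative adjunctions.

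A realizable homotopy colimit $\hocolim_I$ is a relative left adjoint of $c=c_I:\C\to\C^I$. We speak of \textit{realizable homotopy coproducts} when it exists for all small sets $I$, and of \textit{realizable homotopy pushouts} when it exists for $\spn=\{\bullet\leftarrow\bullet\to\bullet\}$. A functor $f:I\to J$ is \textit{homotopy right cofinal} if all the categories $(j/f)$ have contractible nerve. \textit{Cofinality} is the statement that for such $f$ the morphism
$$\hocolim(f):\hocolim_I\,f^*\dashrightarrow\hocolim_J,$$
adjoint to the restriction of the unit, is invertible in $[\C^J,\C]$.

\begin{lema}\label{formal}
Let $G:\D\to\C$ be a relative functor.\\
\textbf{i.} Let $\eta:1\dashrightarrow GF$ and $\epsilon:FG\dashrightarrow 1$ satisfy $G\epsilon\circ\eta G=1$. If $e=\epsilon F\circ F\eta$ is invertible, they form a relative adjunction.\\
\textbf{ii.} Suppose that $G\circ-:[\A,\D]\to[\A,\C]$ has a left adjoint for $\A=\C$ and $\A=\D$, and that precomposition with $G$ preserves universal arrows. Then $G$ has a relative left adjoint.
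\end{lema}

\begin{proof}
The identity $G\epsilon\circ\eta G=1$ gives $Ge\circ\eta=\eta$ by naturality. Hence $e\circ e=\epsilon F\circ F(Ge\circ\eta)=e$, which proves \textbf{i}. For \textbf{ii}, choose a universal arrow $\eta:1_\C\dashrightarrow GF$. As $\eta G$ is universal, there is $\epsilon$ with $G\epsilon\circ\eta G=1$. Then $Ge\circ\eta=\eta$ forces $e=1$.
\end{proof}

We use simplicial descent structures \cite{R0} through two results. Let $\C$ be closed by finite coproducts, that is, let these exist and preserve weak equivalences. The simple functor $\s:\simp\C\to\C$ of a simplicial descent structure is a realizable homotopy colimit \cite[Theorem 4.8]{R}. Conversely, by \cite[Proposition 4.9]{R}, a relative functor $\s:\simp\C\to\C$ is the simple functor of such a structure provided that:
\begin{itemize}
\item[(S1)] it preserves finite coproducts up to weak equivalence;
\item[(S3)$'$] for a bisimplicial map $F$ with diagonal $\mathrm{D}F$, one has $\s\s F\in\W$ if and only if $\s\mathrm{D}F\in\W$;
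\item[(S4)] $\s c\cong 1$ in $[\C,\C]$;
\item[(S5)] it sends each $d_0^A:A\to A\otimes\Delta[1]$ to $\W$.
\end{itemize}

\subsection{Localization in $\infty$-categories.}\mbox{}\\[0.2cm]
\indent Let $L\C$ be the $\infty$-category obtained by inverting $\W$. Its homotopy category is $\Ho\,\C$. The functor $L$ preserves finite products and filtered colimits, and it takes relative adjunctions to adjunctions (see \cite[\S 7.1]{C2}). There is a natural comparison functor
$$\Phi_I:L(\C^I)\longrightarrow (L\C)^I .$$
We shall use the following known facts.

\begin{itemize}
\item[(L1)] Let $p:\mathcal X\to\mathcal Y$ be a relative functor and a Grothendieck fibration. Suppose that cartesian lifts of weak equivalences are weak equivalences, that the pullback functors between fibers are relative, and that $L$ takes the pullback along any weak equivalence to an equivalence. Then $Lp$ is, up to equivalence, a cartesian fibration with fibers $L(\mathcal X_y)$, and $\mathcal X\to L\mathcal X$ preserves cartesian arrows (the dual of \cite[Proposition 2.1.4]{Hi} and its proof).
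\item[(L2)] A functor preserving finite colimits between finitely cocomplete $\infty$-categories is an equivalence if it is so on homotopy categories \cite[Theorem 7.6.10]{C2}.
\item[(L3)] Pushouts together with an initial object, resp.\ with small coproducts, generate all finite, resp.\ small, colimits, as regards both existence and preservation. In a cocomplete $\infty$-category left Kan extensions along functors of small categories exist and are pointwise, and colimits are invariant under homotopy right cofinal functors \cite[\S\S 4.4.2, 4.3.3, 4.1.3]{HTT}.
\item[(L4)] Let $\Phi:\mathcal X\to\mathcal X'$ and $G':\mathcal X'\to\mathcal Y$ be functors between cocomplete $\infty$-categories. Suppose that $G'\Phi$ and $G'$ are conservative, preserve colimits, and have left adjoints $F$ and $F'$. If the induced map $F'\to\Phi F$ is invertible, then $\Phi$ is an equivalence \cite[Corollary 4.7.3.16]{HA}.
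\end{itemize}

\section{Homotopy pushouts and localization.}\label{secpush}

In this section $\E$ is a relative category with an initial object $0$ and realizable homotopy pushouts. Every $\E_\A$ inherits these properties. Our aim is the following auxiliary result.

\begin{prop}\label{basic}
The functor $\Phi_I:L(\E^I)\to(L\E)^I$ is an equivalence when $I$ is $[1]$, $\spn$ or a small set.
\end{prop}

\subsection{Shortening zigzags.}\mbox{}\\[0.2cm]
\indent Write $h(B,A,C)$ for the homotopy pushout of $B\leftarrow A\to C$. The unit gives relative natural transformations $\iota:B\dashrightarrow h(B,A,C)$ and $\iota':C\dashrightarrow h(B,A,C)$, which agree on $A$. Set
$$RB=h(B,0,0),\qquad R'C=h(0,0,C).$$
The point of these functors is that there are actual morphisms $RB\to h(B,A,C)\leftarrow R'C$ in $\E$.

\begin{lema}\label{units}
The transformations $\rho:1\dashrightarrow R$ and $\rho':1\dashrightarrow R'$ given by $\iota$ and $\iota'$ are invertible in $[\E,\E]$. If $A\to B$ is a weak equivalence, then $\iota':C\dashrightarrow h(B,A,C)$ is invertible in $\Ho\,\E$.
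\end{lema}

\begin{proof}
The relative functor $B\mapsto(B\leftarrow0\to0)$ is left adjoint to evaluation at the left vertex. Composing adjunctions, $\rho$ is the unit of a relative adjunction whose right adjoint is the identity. So it is invertible, and likewise $\rho'$.

For the second claim we may assume $B=A$. The functor $(A\to C)\mapsto(A=A\to C)$ is left adjoint to restriction. Hence $h(A,A,C)$ defines a relative left adjoint of $c_{[1]}$. Another one is $ev_1$, and $\iota'$ is the comparison between them.
\end{proof}

\begin{lema}\label{short}
\textbf{i.} Every morphism of $\Ho\,\E$ has the form $\beta g\alpha$, with $g$ a morphism of $\E$ and $\alpha,\beta$ isomorphisms of $\Ho\,\E$.\\
\textbf{ii.} There is $N$ such that every morphism of $\Ho\,\E$ is represented by a zigzag of length at most $N$.\\
\textbf{iii.} A morphism of $[\A,\E]$ is invertible if it is so at each object of $\A$.
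\end{lema}

\begin{proof}
Represent $\phi:X\dashrightarrow Y$ as
$$X\to B_1\xleftarrow{\sim}A_1\to B_2\xleftarrow{\sim}A_2\to\cdots\to B_k\xleftarrow{\sim}A_k=Y .$$
If $k\geq2$, then by Lemma \ref{units} the morphism $\rho'_Y\,\phi\,\rho_X^{-1}$ is represented by the shorter zigzag
$$RX\to h(B_1,A_1,B_2)\xleftarrow{\sim}R'A_2\to\cdots\xleftarrow{\sim}R'Y .$$
After $n=k-1$ steps we reach $R^nX\xrightarrow{g}M\xleftarrow{w}R'^{\,n}Y$ with $w\in\W$ and
$$\phi=(\rho'_n)^{-1}\,w^{-1}\,g\,\rho_n .$$
Here $\rho_n:1\dashrightarrow R^n$ and $\rho_n'$ are the $n$-fold horizontal composites of $\rho$ and $\rho'$. This proves \textbf{i}.

If $\rho$ is represented by a zigzag through endofunctors $Z_0,\dots,Z_m$, the interchange law shows that $\rho_n$ is represented by a zigzag through $Z_0^n,\dots,Z_m^n$. Its length does not depend on $n$. The same applies to $(\rho'_n)^{-1}$, whence \textbf{ii}. Part \textbf{iii} follows from \textbf{i} for $\E_\A$ and the saturation of $\W$.
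\end{proof}

\subsection{Homotopy invariance of undercategories.}\mbox{}\\[0.2cm]
\indent Let $\E_\infty$ be the colimit of the sequence of categories $\E\xrightarrow{R}\E\xrightarrow{R}\cdots$. Its weak equivalences are the morphisms represented by elements of $\W$. For a finite category $I$ the functor $(-)^I$ commutes with this colimit. Since $R\cong1$, the functor $L(\E^I)\to L(\E_\infty^I)$ is then an equivalence.

\begin{lema}\label{slices}
For a weak equivalence $w:A\to B$ of $\E_\infty$, the functor $w^*:L(B/\E_\infty)\to L(A/\E_\infty)$ is an equivalence.
\end{lema}

\begin{proof}
After dropping finitely many terms of the sequence, $w$ is a weak equivalence of the first copy of $\E$. The functor in question is the colimit of the functors $L(R^nw)^*$. The first transition is given by the square
$$\xymatrix@C=45pt{B/\E\ar[r]^{w^*}\ar[d]_R & A/\E\ar[d]^R\ar@{.>}[dl]_d\\ RB/\E\ar[r]_{(Rw)^*} & RA/\E .}$$
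Define the relative functor $d$ by $d(A\to C)=(RB\to h(B,A,C))$. By Lemma \ref{units} we have natural zigzags of weak equivalences
\begin{align*}
h(B,A,C)\to h(C,C,C)\leftarrow RC&\quad\text{under $RB$, for $C\in B/\E$,}\\
h(B,A,C)\leftarrow h(A,A,C)\to h(C,C,C)\leftarrow RC&\quad\text{under $RA$, for $C\in A/\E$.}
\end{align*}
They give isomorphisms $dw^*\cong R$ and $(Rw)^*d\cong R$ in $\Rel$. The two resulting isomorphisms from $(Rw)^*dw^*$ to $(Rw)^*R=Rw^*$ are equal, because for $C\in B/\E$ the map $h(A,A,C)\to h(C,C,C)$ is the composite of the displayed maps through $h(B,A,C)$.

Thus, after applying $L$, the square together with its commutativity homotopy factors through the identity functor of $L(A/\E)$, as a morphism between arrows of $\infty$-categories. The same holds for every $R^nw$. The colimit is therefore also a colimit of identity functors, so it is an equivalence.
\end{proof}

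\begin{proof}[\textbf{Proof of Proposition \ref{basic}}]
\textit{Arrows.} Essential surjectivity is Lemma \ref{short} \textbf{i}. For full faithfulness we may replace $\E$ by $\E_\infty$. The functor $ev_0:\E_\infty^{[1]}\to\E_\infty$ is a fibration with fibers $A/\E_\infty$, and (L1) applies to it by Lemma \ref{slices}. So for an arrow $Y=(Y_0\to Y_1)$, the morphism $Y\to cY_1$ remains cartesian after localization. That is, for every arrow $X$,
$$\Map(X,Y)\simeq\Map(X_0,Y_0)\times_{\Map(X_0,Y_1)}\Map(X,cY_1).$$
The relative adjunction $(ev_1,c)$ identifies the last factor with $\Map(X_1,Y_1)$. The same description, by means of $ev_0$ and $ev_1$, holds in $(L\E_\infty)^{[1]}$. Hence $\Phi_{[1]}$ is fully faithful.

\textit{Spans.} Evaluation at the middle vertex is a fibration $\E_\infty^{\spn}\to\E_\infty$ with fibers $(A/\E_\infty)^2$, and (L1) applies again. Consider the functor between cartesian fibrations over $L\E_\infty$
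$$L(\E_\infty^{\spn})\longrightarrow L(\E_\infty^{[1]})\times_{L\E_\infty}L(\E_\infty^{[1]}).$$
It preserves the cartesian arrows lying over morphisms of $\E_\infty$. Every morphism of $L\E_\infty$ is a composite of such morphisms and equivalences, so it preserves all cartesian arrows. It is an equivalence on fibers because $L$ preserves finite products. Hence it is an equivalence, and its target is $(L\E_\infty)^{\spn}$ by the case of arrows.

It follows that $L\E$ has pushouts, computed by $h$ and its unit. The object $0$ stays initial in $L\E$, being given by a relative adjunction. So $L\E$ has finite colimits, as does each $L\E_\A$. Precomposition with a relative functor commutes with $0$, with $h$ and with the zigzag defining the unit, and therefore preserves these colimits.

\textit{Sets.} Let $S$ be a small set. By the last paragraph, $\Phi_S$ preserves finite colimits. By (L2) it is enough to show that $\Phi_S:\Ho(\E^S)\to(\Ho\,\E)^S$ is an equivalence. It is bijective on objects, and conservative by Lemma \ref{short} \textbf{iii}. By Lemma \ref{short} \textbf{ii}, after inserting identities, any family of morphisms of $\Ho\,\E$ is represented by zigzags of one common shape. So $\Phi_S$ is full.

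Finally, let $f,g:X\dashrightarrow Y$ have the same image, and let $q:Y\dashrightarrow Z$ be a coequalizer of $f$ and $g$ in $L(\E^S)$. Then $\Phi_S(q)$ has a retraction, which lifts to some $r:Z\dashrightarrow Y$. By conservativity $rq$ is invertible, and $qf=qg$ gives $f=g$.
\end{proof}

\begin{cor}\label{colimits}
Assume that $\E$ also has realizable homotopy coproducts. Then these compute coproducts in each $L\E_\A$, and hence in $[\A,\E]$. Each $L\E_\A$ has small colimits, and precomposition with relative functors preserves them.
\end{cor}

\begin{proof}
Apply Proposition \ref{basic} to $\E_\A$, argue for coproducts as we did for pushouts, and use (L3).
\end{proof}

\section{Characterization of realizable homotopy colimits.}\label{secmain}

From now on $\kappa$ is $2$, an infinite regular small cardinal, or the symbol $\infty$, which is larger than all small cardinals. A relative category is \textit{closed by $\kappa$-small coproducts} if coproducts of fewer than $\kappa$ objects exist and preserve weak equivalences. For $\kappa=2$ this only asks for an initial object, and for $\kappa=\infty$ it is the condition \textit{closed by coproducts} of \cite{R}. Let $cat_\kappa$ consist of the small categories whose hom-sets have cardinality $<\kappa$. It contains all small posets and is closed under comma categories.

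We compare four conditions on a relative category $\C$.
\begin{itemize}
\item[(P)] Realizable homotopy coproducts and pushouts exist.
\item[(H$_\kappa$)] A realizable $\hocolim_I$ exists for every $I$ in $cat_\kappa$.
\item[(C$_\kappa$)] (H$_\kappa$) holds, and $\hocolim(f)$ is invertible for every homotopy right cofinal $f$ in $cat_\kappa$.
\item[(K$_\kappa$)] For every $f:I\to J$ in $cat_\kappa$ the functor $f^*$ has a relative left adjoint $f_!$, and the canonical morphisms $\hocolim_{(f/j)}\,u_j^*\dashrightarrow ev_j\,f_!$ are invertible. Here $u_j:(f/j)\to I$ is the projection.
\end{itemize}

\begin{defi}\label{free}
We say that $\C$ \textit{has free $I$-diagrams} if each $ev_i:\C^I\to\C$ has a relative left adjoint $F_i$ with the following property. For all $A\in\C$ and $j\in I$, the composites
$$A\dashrightarrow (F_iA)(i)\xrightarrow{\ u\ }(F_iA)(j),\qquad u\in I(i,j),$$
exhibit $(F_iA)(j)$ as a coproduct of copies of $A$ in $\Ho\,\C$.
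\end{defi}

\begin{thm}\label{main}
Let $(\C,\W)$ be a relative category with an initial object.
\begin{itemize}
\item[\textbf{i.}] Condition $(\mathrm K_\kappa)$ holds if and only if $(\mathrm P)$ holds and $\C$ has free $I$-diagrams for all $I$ in $cat_\kappa$. In that case $(\mathrm C_\kappa)$ holds.
\item[\textbf{ii.}] If $\C$ is closed by $\kappa$-small coproducts, then $(\mathrm P)$, $(\mathrm H_\kappa)$, $(\mathrm C_\kappa)$ and $(\mathrm K_\kappa)$ are equivalent.
\item[\textbf{iii.}] If $\C$ is closed by finite coproducts and has realizable homotopy coproducts, then $(\mathrm P)$ is equivalent to the existence of a realizable $\hocolim_{\simp}$, and also to the existence of a simplicial descent structure.
\end{itemize}
\end{thm}

The next two subsections contain the two main steps of the proof.

\subsection{Free diagrams provide homotopy Kan extensions.}

\begin{prop}\label{kan}
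Let $\C$ have an initial object and satisfy $(\mathrm P)$. Let $f:I\to J$ be a functor between small categories, and assume that $\C$ has free $I$-diagrams and free $J$-diagrams.\\
\textbf{i.} The functor $f^*$ has a relative left adjoint $f_!$. In particular $\hocolim_I$ and $\hocolim_J$ exist.\\
\textbf{ii.} If $f$ is homotopy right cofinal, then $\hocolim(f)$ is invertible.\\
\textbf{iii.} If $\C$ has free $(f/j)$-diagrams, then $\hocolim_{(f/j)}\,u_j^*\dashrightarrow ev_j\,f_!$ is invertible.
\end{prop}

\begin{proof}
Let $\A$ be any relative category and put $\E=\C_\A$, so that $\E^I=\C_{\A\times I}=(\C^I)_\A$. We claim that $\Phi_I:L(\E^I)\to(L\E)^I$ is an equivalence.

By Corollary \ref{colimits} both sides are cocomplete, and their evaluation functors to $\prod_{i\in I}L\E$ preserve colimits. These functors are conservative, the first one by Lemma \ref{short} \textbf{iii}. In particular $\Phi_I$ preserves colimits. The left adjoints of the evaluation functors send a family $(A_i)$ to $\coprod_iF_iA_i$ and to $\coprod_i i_!A_i$ respectively, where $(i_!A)(j)=\coprod_{I(i,j)}A$. The comparison $i_!A\to\Phi_IF_iA$, evaluated at $j$ and at an object $a$ of $\A$, is the morphism
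$$\coprod_{I(i,j)}A(a)\longrightarrow (F_iA(a))(j)$$
of Definition \ref{free}. It is invertible, so the claim follows from (L4).

We obtain equivalences
\begin{equation}\label{rect}
[\A,\C^I]\simeq\Ho\big((L\C_\A)^I\big)
\end{equation}
for all shapes $I$ with free diagrams, among which is $[0]$. They are compatible with functors and natural transformations between shapes, and with precomposition in $\A$. On the right hand side $f^*$ has a left adjoint, the pointwise left Kan extension. Precomposition in $\A$ preserves it, since it preserves colimits. Lemma \ref{formal} \textbf{ii} now gives \textbf{i}.

The morphisms in \textbf{ii} and \textbf{iii} are defined by adjunction. Take $\A=\C^J$ and $\A=\C^I$ respectively. Under (\ref{rect}) they become the corresponding morphisms for the cocomplete $\infty$-category $L\C_\A$, evaluated at the diagram given by the identity of $\A$. These are invertible by (L3).
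\end{proof}

\subsection{Simplicial homotopy colimits provide homotopy pushouts.}\mbox{}\\[0.2cm]
\indent Here $\C$ is closed by finite coproducts and $\s:\simp\C\to\C$ is a realizable homotopy colimit, with counit $\lambda:\s c\dashrightarrow1$. No cofinality is assumed.

\begin{lema}\label{simple}
\textbf{i.} The counit $\lambda$ is invertible.\\
\textbf{ii.} The functor $\s$ preserves finite coproducts up to weak equivalence.\\
\textbf{iii.} The two iterates $\s_m\s_n$ and $\s_n\s_m$ on bisimplicial objects are both realizable homotopy colimits of shape $\simp\times\simp$. Hence they send the same maps to $\W$.\\
\textbf{iv.} If an augmentation $X\to cA$ has an extra degeneracy, on either side, then $\s$ sends it to $\W$.
\end{lema}

\begin{proof}
Since $[0]$ is initial in $\simp$, the functor $c$ is left adjoint to $ev_0$. So $\lambda$ is the counit of a relative adjunction between $\s c$ and $ev_0\,c=1$, which gives \textbf{i}. Localization commutes with finite products of categories. Therefore finite coproducts in $\C$ and $\simp\C$ remain coproducts in the homotopy categories, where $\s$ is a left adjoint. With saturation this gives \textbf{ii}. Part \textbf{iii} follows by composing adjunctions.

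For \textbf{iv}, let $\Delta_\bot\subset\Delta$ consist of the maps preserving least elements. Adjoining a new least element is left adjoint to the inclusion. On opposite categories we get a functor $u:\simp\to\Delta_\bot^\circ$ with a left adjoint $l$, so $u^*$ is left adjoint to $l^*$. Then $\s u^*$ is a relative left adjoint of the constant diagram functor $l^*c$. So is $ev_0$, because $[0]$ is terminal in $\Delta_\bot^\circ$. Thus $\s u^*\cong ev_0$, and $\s u^*$ sends $Y\to cY_0$ to $\W$ for every $Y:\Delta_\bot^\circ\to\C$. The augmentations with an extra degeneracy $s_{-1}$ are exactly the images of these maps under $u^*$. For the other side use greatest elements.
\end{proof}

Recall the simplicial replacement $\amalg^I_nX=\coprod_{i_0\to\cdots\to i_n}X(i_0)$. The unit and counit below are those of the bar construction, as in \cite[\S 3]{R}. We verify the triangle identities without passing to diagonals, since that step would require cofinality.

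\begin{prop}\label{bar}
For a category $I$ with finitely many morphisms, $H=\s\amalg^I$ is a realizable homotopy colimit.
\end{prop}

\begin{proof}
For $X\in\C^I$ put
$$B_nX(j)=\coprod_{i_0\to\cdots\to i_n\to j}X(i_0).$$
All coproducts in this proof are finite, so $B$ and $H$ are relative functors. Let $a:BX\to X$ be the augmentation, let $b:BX\to c_I\amalg^IX$ forget the last arrow, and let $\nabla:\amalg^Ic_IA\to A$ be the codiagonal.

At each $j$ the augmentation $a$ has an extra degeneracy, obtained by appending $1_j$. By Lemma \ref{simple}, $p=\lambda\circ\s a:\s B\dashrightarrow1$ is invertible. Define
$$\eta=\s b\circ p^{-1}:1\dashrightarrow c_IH,\qquad\epsilon=\lambda\circ\s\nabla:Hc_I\dashrightarrow1 .$$
On constant diagrams $c_I\nabla\circ b=a$, so $c_I\epsilon\circ\eta c_I=1$. By Lemma \ref{formal} \textbf{i} it remains to show that $\epsilon H\circ H(\s b)$ is invertible. This morphism is the composite
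$$\s_m\amalg^I_m\s_nB_nX\longrightarrow\s_m\s_n\amalg^I_mB_nX\xrightarrow{\ \s_m\s_n\phi\ }\s cHX\stackrel{\lambda}{\dashrightarrow}HX,$$
where
$$\phi_{m,n}:\coprod_{i_0\to\cdots\to i_n\to j_0\to\cdots\to j_m}X(i_0)\longrightarrow\coprod_{i_0\to\cdots\to i_n}X(i_0)$$
forgets $j_0,\dots,j_m$. The first arrow is a natural weak equivalence by Lemma \ref{simple} \textbf{ii}. For fixed $n$ the augmentation $\phi_{\cdot,n}$ has an extra degeneracy, because $(i_n/I)$ has an initial object. So $\s_n\s_m\phi\in\W$, and $\s_m\s_n\phi\in\W$ by Lemma \ref{simple} \textbf{iii}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\textbf{i.} By Proposition \ref{kan}, (P) and free diagrams imply (K$_\kappa$) and (C$_\kappa$). Conversely, (K$_\kappa$) contains (P). For the functor $i:[0]\to I$ the category $(i/j)$ is the set $I(i,j)$. By Corollary \ref{colimits}, the pointwise formula for $F_i=i_!$ gives the condition of Definition \ref{free}.

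\textbf{ii.} We know that (K$_\kappa$) $\Rightarrow$ (C$_\kappa$) $\Rightarrow$ (H$_\kappa$) $\Rightarrow$ (P). Assume (P) and let $I$ be in $cat_\kappa$. The formula $(F_iA)(j)=\coprod_{I(i,j)}A$ defines a relative functor which is left adjoint to $ev_i$. The $\kappa$-small coproducts of $\C$ are realizable homotopy coproducts, so they are coproducts in $\Ho\,\C$ by Corollary \ref{colimits}. Hence $\C$ has free $I$-diagrams, and \textbf{i} applies.

\textbf{iii.} A simple functor is a realizable $\hocolim_{\simp}$, and the latter gives (P) by Proposition \ref{bar} with $I=\spn$. If (P) holds, then so does (C$_\omega$) by \textbf{ii}, and in particular $\s=\hocolim_{\simp}$ exists. Lemma \ref{simple} gives (S1) and (S4). It also gives (S5), since $d_0^A$ is a section of $A\otimes\Delta[1]\to A$, which has an extra degeneracy. The diagonal $\simp\to\simp\times\simp$ lies in $cat_\omega$ and is homotopy right cofinal \cite[Lemma 5.5.8.4]{HTT}. Hence $\s\mathrm D\cong\s\s$, and (S3)$'$ holds.
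\end{proof}

\begin{cor}\label{exactcase}
For a relative category closed by coproducts the following are equivalent: it has realizable homotopy pushouts; it has a realizable $\hocolim_{\simp}$; it has a simplicial descent structure; $(\mathrm H_\infty)$; $(\mathrm C_\infty)$; $(\mathrm K_\infty)$. When they hold, $\hocolim_I\cong\hocolim_{\simp}\amalg^I$ for every small $I$.
\end{cor}

\begin{proof}
Exact coproducts are realizable homotopy coproducts, so the equivalences follow from Theorem \ref{main} with $\kappa=\infty$. The formula is then the one of \cite[Theorem 4.1]{R}.
\end{proof}

\begin{obs}
Consequently the cofinality hypothesis can also be removed from \cite[Corollary 4.19 and Theorem 6.1]{R}. For instance, exact coproducts and realizable homotopy pushouts suffice for $I\mapsto\Ho(\C^I)$ to be a weak right derivator. Note also that Definition \ref{free} is invariant under equivalence in $\Rel$. So Theorem \ref{main} \textbf{i} applies to a model category with functorial factorizations, although only its cofibrant objects need have exact coproducts.
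\end{obs}

\section{Cofinality is not a formal property.}\label{secsharp}

We now show that all the equivalences of Theorem \ref{main} \textbf{ii} break down when hom-sets of infinite cardinality $\kappa$ are allowed, and that the bound on cofinality is also optimal for $\kappa=2$.

\begin{thm}\label{sharp}
For each infinite regular small cardinal $\kappa$ there are locally small simplicial descent categories $\C_1,\C_2,\C_3$, closed by $\kappa$-small coproducts, such that:
\begin{itemize}
\item[\textbf{i.}] $\C_1$ is complete, cocomplete and abelian, and satisfies $(\mathrm H_\infty)$ but not $(\mathrm C_{\kappa^+})$;
\item[\textbf{ii.}] $\C_2$ satisfies $(\mathrm C_\infty)$ but not $(\mathrm K_{\kappa^+})$;
\item[\textbf{iii.}] $\C_3$ satisfies $(\mathrm P)$ but not $(\mathrm H_{\kappa^+})$.
\end{itemize}
There is also a relative category $\C_0$ with an initial object, having realizable homotopy colimits and limits of all small shapes, in which cofinality fails for a functor from a poset to the group of order two.
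\end{thm}

\subsection{Directed systems.}\mbox{}\\[0.2cm]
\indent Let $\Lambda$ be the large poset of all small sets of cardinality $<\kappa$, ordered by inclusion. Any family of fewer than $\kappa$ elements of $\Lambda$ has an upper bound. A \textit{support} of a functor $X:\Lambda\to\B$ is a small set $S$ such that $X(\alpha\cap S)\to X(\alpha)$ is invertible for all $\alpha$. Let $\Sys(\B)$ be the category of the functors that have a support.

A small set containing a support is again one, so small families have a common support. It follows that $\Sys(\B)$ is locally small if $\B$ is, that it has pointwise the small limits and colimits that $\B$ has, and that $\Sys(\B)^I=\Sys(\B^I)$ as categories.

Associate with $X$ the presheaf $|X|=\colim_\alpha\mathrm{Hom}_\B(-,X(\alpha))$. Call $f:X\to Y$ a weak equivalence if $|f|$ is invertible. This class is saturated. Writing $t$ for all transition maps, $f$ is a weak equivalence exactly when
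\begin{equation}\label{indiso}
\text{for each $\alpha$ there are $\beta\supseteq\alpha$ and $d:Y(\alpha)\to X(\beta)$ with $df=t$ and $fd=t$.}
\end{equation}
This is the usual description of isomorphisms of ind-objects. It shows that any functor $\B\to\B'$ induces a relative functor $\Sys(\B)\to\Sys(\B')$.

\begin{lema}\label{fewobjects}
If $I$ has fewer than $\kappa$ objects, then $\Sys(\B)^I$ and $\Sys(\B^I)$ have the same weak equivalences. Hence, if $\B$ has colimits of shape $I$, then $\colim_I$ is a realizable homotopy colimit on $\Sys(\B)$.
\end{lema}

\begin{proof}
One inclusion is clear from (\ref{indiso}). Let $f:X\to Y$ be a weak equivalence at each $i$, and let $\alpha\in\Lambda$. We can choose $\beta$ and maps $d_i:Y_i(\alpha)\to X_i(\beta)$ as in (\ref{indiso}) for all $i$ at once, and then $\gamma$ and $d'_i:Y_i(\beta)\to X_i(\gamma)$. For $u:i\to j$, the maps $X_ud_i$ and $d_jY_u$ have the same composite with $f_j$. So they have the same composite with $d_j'f_j=t$. The maps $td_i:Y_i(\alpha)\to X_i(\gamma)$ are therefore natural in $i$, and verify (\ref{indiso}) in $\B^I$.
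\end{proof}

The lemma puts no bound on the number of morphisms of $I$, and this is the source of the counterexamples. Let $k=\mathbb F_2$, let $V$ be a $k$-vector space of dimension $\kappa$, and let $\Gamma=k\oplus V$ be the ring with $V^2=0$. We take $\C_r=\Sys(\B_r)$, where
\begin{itemize}
\item $\B_1$ is the category of small $k$-vector spaces;
\item $\B_2$ is the category of those of dimension $<\kappa$;
\item $\B_3$ is the category of $\Gamma$-modules with a presentation by fewer than $\kappa$ generators and relations.
\end{itemize}
Each $\B_r$ has $\kappa$-small colimits. By Lemma \ref{fewobjects}, each $\C_r$ is closed by $\kappa$-small coproducts and has realizable homotopy pushouts. For a small category $I$, let $I_\alpha$ be the full subcategory of the objects that belong to $\alpha$.

\begin{prop}\label{syscolim}
The formula $(H_IX)(\alpha)=\colim_{I_\alpha}X(\alpha)$ defines a realizable homotopy colimit on $\C_1$ and $\C_2$ for every small $I$, and on $\C_3$ for every small set $I$.
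\end{prop}

\begin{proof}
The module $(H_IX)(\alpha)$ is a quotient of a $\kappa$-small direct sum, and is that sum if $I$ is a set. So it belongs to $\B_r$. A common support of the $X_i$, together with the objects of $I$, is a support of $H_IX$. Since the diagonal of $\Lambda\times\Lambda$ is cofinal,
$$|H_IX|=\colim_{\beta}\,|\colim_{I_\beta}X|.$$
Hence $H_I$ is a relative functor by Lemma \ref{fewobjects}.

Let $(QX)_j(\alpha)$ be the submodule of $X_j(\alpha)\oplus(H_IX)(\alpha)$ generated by the pairs
$$(X_ux,[x]),\qquad i\in I_\alpha,\quad u:i\to j,\quad x\in X_i(\alpha).$$
It is functorial in $X$, $j$ and $\alpha$, and the support above is a support of $QX$. The two projections give natural transformations $p:Q\to1$ and $q:Q\to cH_I$. If $j\in\alpha$ then $[x]=[X_ux]$, so $(QX)_j(\alpha)$ is the graph of $X_j(\alpha)\to(H_IX)(\alpha)$ and $p$ is invertible there. If $I$ is a set and $j\notin\alpha$, then $(QX)_j(\alpha)=0$. Thus $QX$ takes values in $\B_r$ in all cases, $p$ is a pointwise weak equivalence, and $Q$ is relative.

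Let $\epsilon:H_Ic\to1$ be the codiagonal. On generators one checks that
$$c\epsilon\circ qc=pc,\qquad \epsilon H_I\circ H_Iq=H_Ip .$$
These are the triangle identities for $\epsilon$ and the unit $qp^{-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}, parts i--iii}]
Each $\C_r$ satisfies (P), so it has a simplicial descent structure by Theorem \ref{main} \textbf{iii}. Let $J$ have two objects $a,b$ and, besides identities, one arrow $v:a\to b$ for each $v\in V$. It belongs to $cat_{\kappa^+}$. We regard modules as constant systems.

\textbf{i.} The category $\C_1$ is complete, cocomplete and abelian, and satisfies (H$_\infty$) by Proposition \ref{syscolim}. Let $T$ be the poset $V\sqcup\{a,b\}$ with $v<a$ and $v<b$ for all $v\in V$. Define $f:T\to J$ by sending $v<a$ to $1_a$ and $v<b$ to the arrow $v$. The category $(b/f)$ is a point, and the nerve of $(a/f)$ is a star with $\kappa$ legs of length two. So $f$ is homotopy right cofinal.

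Let $X_a=k$, $X_b=V$ and $X_v(1)=v$. For every $\alpha$ containing $a$, $b$ and the zero vector,
$$(H_JX)(\alpha)=0,\qquad (H_Tf^*X)(\alpha)=V/\langle\alpha\cap V\rangle\neq0 .$$
Thus $|H_JX|=0$, whereas the quotient maps define a nonzero element of $|H_Tf^*X|(V)$. The two homotopy colimits are not isomorphic in $\Ho\,\C_1$.

\textbf{ii.} For $X\in\C_2$ let $EX$ be the vector space $\colim_\alpha X(\alpha)$. On $\B_2$ we have $|X|=\mathrm{Hom}(-,EX)$, so the weak equivalences are the maps inverted by $E$. Also $EH_IX=\colim_IEX$, and $E$ takes the unit to the universal cocone. Hence $E$ takes $\hocolim(g)$ to the comparison map of ordinary colimits, which is invertible when $g$ is homotopy right cofinal. By Lemma \ref{short} \textbf{i} and \textbf{iii}, $\hocolim(g)$ is then invertible. This proves (C$_\infty$).

Suppose that (K$_{\kappa^+}$) holds, and let $Y$ be the Kan extension of $k$ along $a:[0]\to J$. By the pointwise formula there is $y\in EY_a$ whose $\kappa$ images in $EY_b$ are linearly independent. But $y$ comes from some $Y_a(\alpha)$, so these images all come from $Y_b(\alpha)$, which has dimension $<\kappa$. This is a contradiction.

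\textbf{iii.} Let $X_a=X_b=\Gamma$, and let $X_v$ be multiplication by $v$. A cocone from $X$ to a module is an element killed by $V$. Suppose that $X$ has a homotopy colimit $Z$, with unit $\eta:X\dashrightarrow cZ$. By Lemma \ref{fewobjects}, $\eta$ induces a map $|X|\to|cZ|$ of presheaves on $\B_3^J$. As $|X|$ is representable, this map is given by some $m\in Z(\alpha)$ with $Vm=0$.

Each $v\in V$ defines a cocone $X\to c\Gamma$, which factors through $\eta$ by a morphism $Z\dashrightarrow\Gamma$. The induced map $|Z|\to|\Gamma|$ is a compatible family of linear maps $Z(\beta)\to\Gamma$, and its component at $\alpha$ sends $m$ to $v$. So every $v\in V$ is an image of $m$.

If $m=\sum_{l=1}^nv_lm_l$ with $v_l\in V$, all images of $m$ in $\Gamma$ lie in the span of $v_1,\dots,v_n$, which is impossible. Hence $m\notin VZ(\alpha)$. Choose a linear form on $Z(\alpha)/VZ(\alpha)$ with value $1$ at $m$. It splits off $\Gamma m\cong\Gamma/V$ as a direct summand of $Z(\alpha)$. Then $\Gamma/V$ belongs to $\B_3$. This is false, since the ideal $V$ needs $\kappa$ generators.
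\end{proof}

\subsection{Categories without loops.}\mbox{}\\[0.2cm]
\indent Let $\M$ be the category of simplicial sets with the weak homotopy equivalences. It has realizable homotopy colimits and limits, by \cite[Theorem 5.1]{R} and its dual. We use a variant of the categories $I^{(\alpha)}$ of \cite[\S 3]{He}, with sets in place of ordinals.

The objects of $\C_0$ are the pairs $(a,X)$ formed by a small set $a$ and a simplicial set $X$, where $X$ is required to be empty if $a$ is. If $a\subsetneq b$, the morphisms $(a,X)\to(b,Y)$ are all the maps $X\to Y$. The only other morphisms are the identities. The pair $(\emptyset,\emptyset)$ is initial. The weak equivalences are those sent to weak equivalences by the faithful functor $U:\C_0\to\M$, $U(a,X)=X$.

A \textit{rank} on a category $\A$ assigns a small set $r(x)$ to each object, so that $r(x)\subsetneq r(y)$ for every non-identity morphism $x\to y$. Small posets have a rank. So do all the categories $\C_0^I$ and finite products of ranked categories, by taking disjoint unions.

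\begin{lema}\label{ranked}
If the relative category $\A$ has a rank, then $U:[\A,\C_0]\to[\A,\M]$ is an equivalence.
\end{lema}

\begin{proof}
Let $r$ be a rank. Given finitely many functors $G_l:\A\to\C_0$, let $g(x)$ be the union of the first components of the $G_l(x)$. With $\mathcal P$ denoting the power set, put
$$t(x)=g(x)\cup\big(\mathcal Pg(x)\times\mathcal Pr(x)\big).$$
By the axiom of foundation, the element $(g(y),r(y))$ of $t(y)$ is not in $g(y)$. It is not in $t(x)$ either when there is a non-identity morphism $x\to y$. So $t$ is a rank with nonempty values, which strictly contains the first component of each $G_l$. We say that such a rank \textit{dominates} the $G_l$. Any relative $F:\A\to\M$ lifts to the relative functor $(t,F):\A\to\C_0$, and any natural transformation $UG_l\to F$ lifts uniquely to $G_l\to(t,F)$.

Let $\mathcal F$ have the objects of $(\C_0)_\A$, and as morphisms the natural transformations $\phi:UG\to UG'$. It is equivalent to $\M_\A$. Choose $t$ dominating $G$ and $G'$, and let $[\phi]$ be the morphism of $[\A,\C_0]$ given by
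$$G\xrightarrow{\ \phi\ }(t,UG')\xleftarrow{\ 1\ }G' .$$
It does not depend on $t$, since two choices are dominated by a third. For $\psi:UG'\to UG''$, take $t'$ dominating $(t,UG')$ and $G''$. The lift $(t,UG')\to(t',UG'')$ of $\psi$ shows that $[\psi][\phi]=[\psi\phi]$. Moreover $[\phi]$ is invertible when $\phi$ is a weak equivalence, $U[\phi]=\phi$, and $[U\chi]=\chi$ for every natural transformation $\chi:G\to G'$. So $\phi\mapsto[\phi]$ induces an inverse of $[\A,\C_0]\to\Ho\,\mathcal F$.
\end{proof}

\begin{proof}[\textbf{End of the proof of Theorem \ref{sharp}}]
Let $I$ be a small ranked category. For ranked $\A$, Lemma \ref{ranked} applied to $\A$ and $\A\times I$ identifies $c:[\A,\C_0]\to[\A,\C_0^I]$ with $c:[\A,\M]\to[\A,\M^I]$, compatibly with precomposition. By Lemma \ref{formal} \textbf{ii} and its dual, $\C_0$ has realizable homotopy colimits and limits of shape $I$, and $U$ preserves them.

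For an arbitrary small $I$, let $\bar I$ be obtained by universally turning into an identity each morphism $i\to j$ for which $I(j,i)\neq\emptyset$. The sets $r(i)=\{j: I(j,i)\ne\emptyset\}$ define a rank on $\bar I$. Every functor from $I$ to a ranked category, such as $\C_0$ or $\C_0^{[1]}$, factors uniquely through $\bar I$. Hence $\C_0^I\cong\C_0^{\bar I}$, and $\C_0$ has realizable homotopy colimits and limits of all shapes.

Let $G$ be the group of order two, regarded as a category with one object $*$. Let $T$ be the face poset of a triangulation of $\mathbb{RP}^\infty$, and let $f:T\to G$ classify its universal cover. The nerve of $(*/f)$ is that cover, so $f$ is homotopy right cofinal. Take $A\in\C_0$ with $UA=\Delta[0]$. Since $\bar G=[0]$ and $T$ is ranked,
$$U\hocolim_G\,cA\simeq\Delta[0],\qquad U\hocolim_T\,cA\simeq\mathrm N(T)\simeq\mathbb{RP}^\infty .$$
So $\hocolim(f)$ is not invertible.
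\end{proof}

\begin{obs}
We have assumed an initial object in all the positive results. Without it, even (H$_\infty$) does not imply (K$_2$). Take the poset $\C=\{0\to1\xleftarrow{\sim}2\to3\}$. The numerical maximum and minimum of nonempty families are relative functors. For nonempty $I$ put $HX=\max_iX_i$. As $t$ runs through $\C$, the diagrams $\max(X_i,\min(t,HX))$ form a zigzag $1\dashrightarrow cH$. It consists of identities on constant diagrams, and also after applying $H$, so $H$ is a realizable homotopy colimit. For empty $I$ take $H=0$, with counit given by the functors $\min(t,-)$. However, a pointwise Kan extension of the object $3$ along $\{1\}\subset[1]$ would be a morphism $0\to3$ of $\C$, and there is none.
\end{obs}

\end{document}
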